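\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\tO{\widetilde\Omega}
\def\K{\mathcal K}

\title[Annular decay and equidistribution]{Annular decay and effective equidistribution of horospheres in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every closed negatively curved manifold, thin annuli in horospheres have polynomially small measure, for every Gibbs state. This establishes, in all dimensions and without pinching, the regularity of ball masses that appears as a hypothesis in work of Schapira and of Parkkonen and Paulin. Combined with exponential mixing, it gives a polynomial rate of equidistribution for every horosphere. We also treat convex cocompact manifolds with nondegenerate limit set, and prove a Dani--Smillie theorem for manifolds of finite volume and any dimension whose Patterson measure is doubling.
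\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M=\Gamma\backslash X$ be a complete smooth Riemannian manifold of dimension $n\ge2$, with universal cover $X$ and non-elementary fundamental group $\Gamma$. We assume that the sectional curvatures lie in $[-b^2,-1]$ for some $b\geq 1$, and that each covariant derivative of the curvature tensor is bounded. After rescaling, every closed negatively curved manifold is of this form. We study the distribution of large balls in the horospheres of $M$, and the amount of mass near the boundaries of these balls.

For hyperbolic surfaces of finite area, Dani and Smillie \cite{DS} showed that every non-closed horocycle equidistributes. Rates were found by Burger \cite{Bu} and by Flaminio and Forni \cite{FF}, among others. Tamam and Warren \cite{TW} obtained polynomial rates for geometrically finite real hyperbolic manifolds with exponentially mixing frame flow. One of their ingredients is a bound for the Patterson--Sullivan measure near the boundary of a ball, derived from the non-concentration near hyperplanes proved in \cite{DFSU}.

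In variable curvature, the horospherical foliation of a closed manifold is uniquely ergodic by Bowen and Marcus \cite{BM}; see Roblin \cite{Ro03} for the noncompact theory. There is no longer a group acting on the leaves, and one averages over balls for the Hamenst\"adt distance \cite{Ha}. Schapira \cite[Theorem 3]{Sc04} proved that these averages converge to the Gibbs measure in the closed and the mixing convex cocompact cases, with no rate. In the presence of cusps she proved nondivergence in all dimensions \cite{ScAIF}, and equidistribution for surfaces \cite{Sc05}. Polynomial rates on closed surfaces are due to Adam and Baladi \cite{AB} and to Castorrini and Ravotti \cite{CR}.

When $n\ge3$ the boundary of a ball becomes an obstacle. In constant curvature it is a round sphere, and it has measure zero \cite{Ro00}. In variable curvature it is a level set of a function that is only known to be H\"older, and the measures are typically singular. Its vanishing measure is an additional hypothesis in Schapira's uniform equidistribution theorem \cite[Theorem 3 bis]{Sc04}. Parkkonen and Paulin \cite{PP} introduced a quantitative version, \emph{radius-H\"older-continuity of ball masses}, as a hypothesis for exponential error terms in counting problems. Honaryar \cite[\S7]{Ho} studies the two conditions under the names RC and RHC; his exponential error terms require $n=2$ or a pinching condition. To our knowledge, neither condition was known for general closed negatively curved manifolds. We prove both.

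We fix some notation, with details in \S\ref{s:prelim}. Let $g^t$ be the geodesic flow and $\Lambda\subset\partial X$ the limit set. Let $\tO\subset T^1X$ be the set of vectors $u$ whose endpoints $u^\pm$ lie in $\Lambda$. For $u\in T^1X$, let $W(u)$ be the strong unstable leaf of $u$, and $B(u,r)\subset W(u)$ the closed Hamenst\"adt ball. Put
\[L(u)=\{w\in W(u):w^+\in\Lambda\}.\]
A bounded H\"older potential $F$ on $T^1M$ determines a Gibbs measure $m$, normalized to be a probability when it is finite, and conditional measures $\nu_u$ supported on $L(u)$. For $u\in\tO$ and a function $\psi$ on $T^1M$, set
\[A_{u,R}(\psi)=\frac1{\nu_u(B(u,R))}\int_{B(u,R)}\psi\,d\nu_u .\]

\begin{definition}
The limit set is \textbf{nondegenerate} if, for every $u\in\tO$, no nonempty relatively open subset of $L(u)$ is contained in a $C^1$ hypersurface of $W(u)$.
\end{definition}

This is automatic when $\Lambda=\partial X$, and so for all manifolds of finite volume. In constant curvature it says that $\Lambda$ lies in no proper subsphere, as one sees by magnifying at a loxodromic fixed point. Our main result is the following.

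\begin{theorem}\label{t:annular}
Suppose that $M$ is closed, or convex cocompact with nondegenerate limit set. For every H\"older potential there are $C,\alpha>0$ such that for all $u\in\tO$, $r>0$ and $0<\eps\le1/2$,
\begin{equation}\label{e:annular}
\nu_u\big(B(u,re^{\eps})\setminus B(u,re^{-\eps})\big)\le C\eps^\alpha\,\nu_u(B(u,r)).
\end{equation}
\end{theorem}

The flip $v\mapsto-v$ gives the same statement on strong stable leaves. In particular, every closed negatively curved manifold satisfies RHC. The qualitative statement needs no compactness.

\begin{theorem}\label{t:null}
Suppose that $\Lambda$ is nondegenerate and $m$ is finite. If $u^-\in\Lambda$, then every Hamenst\"adt sphere centered at $u$ has $\nu_u$-measure zero.
\end{theorem}

To obtain a rate of equidistribution we use the following property, which holds for all closed manifolds (see \S\ref{s:mixing}). Here $\|\cdot\|_\gamma$ is the sum of the supremum norm and the $\gamma$-H\"older seminorm for the Sasaki metric.

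\begin{assumption}[Exponential mixing]\label{a:mix}
For every $\gamma\in(0,1]$ there are $C,\kappa>0$ such that for all $t\ge0$ and all bounded $\gamma$-H\"older functions $\phi,\psi$ on $T^1M$,
\[|m(\phi\cdot\psi\circ g^t)-m(\phi)m(\psi)|\le Ce^{-\kappa t}\|\phi\|_\gamma\|\psi\|_\gamma .\]
\end{assumption}

\begin{theorem}\label{t:effective}
Let $M$ be as in Theorem \ref{t:annular}, and let $m$ satisfy Assumption \ref{a:mix}. For every $\gamma\in(0,1]$ there are $C,\kappa>0$ such that for all $u\in\tO$, $R\ge1$ and all bounded $\gamma$-H\"older $\psi$,
\[|A_{u,R}(\psi)-m(\psi)|\le C\|\psi\|_\gamma R^{-\kappa}.\]
\end{theorem}

In finite volume we obtain the analogue of the Dani--Smillie theorem. A Borel measure on a metric space is \emph{$D$-doubling} if balls have finite positive measure, and doubling the radius multiplies the measure by at most $D$.

\begin{theorem}\label{t:cusp}
Let $M$ have finite volume and let $F=0$. Suppose that the Bowen--Margulis measure $m$ is finite and that the Patterson measure is doubling for a visual metric on $\partial X$. If $u^-$ is not a parabolic fixed point, then
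\[\lim_{R\to\infty}A_{u,R}(\psi)=m(\psi)\qquad\text{for all }\psi\in C_c(T^1M).\]
\end{theorem}

The excluded leaves project to compact leaves in $T^1M$. Both hypotheses hold under Schapira's condition $(*)$: for each maximal parabolic subgroup $\Pi$, the number of its elements that move a base point by a distance in $[T,T+1)$ is comparable to $e^{\delta_\Pi T}$. Finiteness then follows from \cite{DOP}, and doubling from her shadow lemma \cite[Th\'eor\`eme 3.2]{ScAIF}. The condition holds, for example, whenever the cusps are locally symmetric.

The boundary estimate behind Theorem \ref{t:cusp} involves no group at all.

\begin{theorem}\label{t:doubling}
For every $D$ there are $C,\alpha>0$, depending only on $X$ and $D$, such that \eqref{e:annular} holds for every $u\in T^1X$ with $\nu_u$ replaced by any $D$-doubling measure on $W(u)$.
\end{theorem}

The idea of the proof is as follows. The logarithm of the distance to $u$ is half the boundary value of a smooth function $f$ on $X$, a difference of two Busemann functions. On the horosphere at time $t$, the error in replacing the boundary value by $f$ is quadratic in $\nabla f$. As $t$ grows, $\nabla f$ decays no faster than $e^{-bt}$, whereas the $k$-th derivatives of $f$ decay almost like $e^{-kt}$ unless they are fed by lower ones. For $k$ larger than $b$, the lower derivatives must therefore control the local $C^k$ norm at a positive proportion of times. At each such time we find a ball of definite size that misses the annulus.

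The use of high derivatives to overcome a fixed exponential rate goes back to Yomdin \cite{Yo}. The passage from holes at many scales to a measure bound is the mean porosity principle of Koskela and Rohde \cite{KR}. A related control of oscillation at many scales appears in Wu's recent work on mixing for closed manifolds \cite{Wu}, which also shows that smooth hypersurfaces have zero conditional mass. The deduction of equidistribution from translates, nondivergence and a boundary estimate follows the scheme of \cite{TW}.

We recall the known cases of Assumption \ref{a:mix} in \S\ref{s:mixing}, and collect preliminaries in \S\ref{s:prelim}. The estimate on derivatives is proved in \S\ref{s:jets}. Theorems \ref{t:annular}, \ref{t:null} and \ref{t:doubling} are deduced from it in \S\ref{s:porous}. The last two sections prove Theorems \ref{t:effective} and \ref{t:cusp}.

\section{Known Cases of Exponential Mixing}\label{s:mixing}

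Let $M$ be closed. Assumption \ref{a:mix} was proved by Dolgopyat \cite{Do} for all Gibbs measures when $n=2$, and by Liverani \cite{Li} for the Liouville measure in all dimensions. For all Gibbs measures in all dimensions, it is \cite[Theorem 1.1]{St}, which treats $C^5$ contact Anosov flows. A different proof for smooth flows is given in \cite[Theorem C]{Wu}. These two papers are preprints. Either of them removes the assumption from Theorem \ref{t:effective} for closed $M$. None of our other theorems uses Assumption \ref{a:mix}.

\section{Notation and Preliminaries}\label{s:prelim}

Let $\pi:T^1X\to X$ be the projection, and $\dist$ the Riemannian distance. The Busemann cocycle is $\beta_\eta(p,q)=\lim_{z\to\eta}(\dist(p,z)-\dist(q,z))$. We fix $o\in X$ and write $d_o$ for the visual metric on $\partial X$. The letter $C$ denotes a positive constant that may change from line to line. The norm of a tensor is its supremum on unit vectors.

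\subsection{Horospheres}

We identify $W(u)$, by means of $\pi$, with the horosphere through $\pi u$ centered at $u^-$. We write $\rho$ for its intrinsic Riemannian distance, $D(v,r)$ for closed $\rho$-balls, and $w_t=g^tw$. The Hamenst\"adt distance on $W(u)$ is
\[d(v,w)=\lim_{t\to\infty}e^{\frac12\dist(\pi v_t,\pi w_t)-t}.\]
It is a metric \cite[Chapter 2]{PPS}, and $d(v_t,w_t)=e^td(v,w)$.

If $\beta$ is a Busemann function, then $\nabla\beta$ is in the kernel of $\nabla^2\beta$, and the other eigenvalues of $\nabla^2\beta$ lie in $[1,b]$; see \cite{HI}. So for $t\ge0$ the map $g^t:W(u)\to W(u_t)$ multiplies lengths by a factor in $[e^t,e^{bt}]$. It follows that
\begin{equation}\label{e:metrics}
\dist(\pi v,\pi w)\le d(v,w),\qquad B(v,e^{-b}s)\subset D(v,s)\subset B(v,2)\quad(0<s\le1).
\end{equation}
The first inequality is comparison with the hyperbolic plane. The first inclusion follows from it by projecting the geodesic segment $[\pi v,\pi w]$ to the horosphere. The second follows from $d(v,w)\le e^{\dist(\pi v,\pi w)/2}$.

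\begin{lemma}\label{l:buse}
For each $j\ge1$ there is $C_j$ such that $|\nabla^j\beta|\le C_j$ for all Busemann functions $\beta$ on $X$.
\end{lemma}

\begin{proof}
This is well known; we recall the argument. By the Arzel\`a--Ascoli theorem, it suffices to bound $T_j=\nabla^j\beta$ for $\beta=\dist(z,\cdot)$ on $\{\beta\ge1\}$, uniformly in $z$. The case $j\le2$ is Hessian comparison. The bounds on the curvature give bounds for all $T_j$ on $\{\beta=1\}$.

Let $V=\nabla\beta$ and $S=\nabla V$. For $j\ge3$, differentiating $|\nabla\beta|^2=1$ and commuting derivatives gives
\[\nabla_VT_j+\sum_{i=1}^jT_j(\cdot,\dots,S\,\cdot,\dots,\cdot)=Q_j .\]
Here $S$ acts in the $i$-th slot, and $Q_j$ is a universal polynomial in $T_1,\dots,T_{j-1}$ and the covariant derivatives of the curvature. We have $SV=0$, $S\ge1$ on $V^\perp$, and $T_j(V,\dots,V)=0$. Hence, in the Hilbert--Schmidt norm, $\frac d{dt}|T_j|\le-|T_j|+|Q_j|$ along radial geodesics. Induction on $j$ completes the proof.
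\end{proof}

Thus the second fundamental forms of horospheres have uniformly bounded derivatives of each order. The same holds for the maps $g^s$ with $|s|\le1$, viewed as maps from $W(u)$ to $W(u_s)$ or to $X$, because they are restrictions of the flow of $\nabla\beta$. For a function $\phi$ on a subset $A$ of a horosphere, we put
\[\|\phi\|_{k,A}=\max_{0\le j\le k}\ \sup_A|\nabla^j\phi|,\]
using the intrinsic connection.

We also need the standard interpolation inequality. Let $S$ be a smooth tensor field on a complete Riemannian manifold, and let $A$ be the ball of radius $r$ about $p$. For $0\le i\le\ell$,
\begin{equation}\label{e:interp}
|\nabla^iS|(p)\le C_\ell\Big(r^{-i}\sup_A|S|+r^{\ell-i}\sup_A|\nabla^\ell S|\Big).
\end{equation}
The constant does not depend on the manifold. Indeed, let $a_i=\sup_{q\in A}(r-\dist(p,q))^i|\nabla^iS|(q)$. Taylor's formula along geodesics gives $a_i\le2^{i+1}(\eps^{-1}a_{i-1}+\eps a_{i+1})$ for $0<\eps\le1/2$, and \eqref{e:interp} follows by induction.

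\subsection{Gibbs measures}

We follow \cite[Chapter 3]{PPS}. Subtract a constant from $F$ so that its pressure is zero. For $\eta\in\partial X$, the Gibbs cocycle is
\[C^+_\eta(p,q)=\lim_{z\to\eta}\Big(\int_q^zF-\int_p^zF\Big),\]
and $C^-_\eta$ is defined in the same way from $v\mapsto F(-v)$. These cocycles are H\"older in $(\eta,p,q)$ on compact sets. Let $\mu^\pm$ be the corresponding Patterson measures seen from $o$. Their support is $\Lambda$. In Hopf coordinates, the lift of $m$ and its conditional measures are
\begin{align*}
d\widetilde m(v)&=e^{C^-_{v^-}(o,\pi v)+C^+_{v^+}(o,\pi v)}\,d\mu^-(v^-)\,d\mu^+(v^+)\,dt,\\
d\nu_u(w)&=e^{C^-_{u^-}(\pi u,\pi w)+C^+_{w^+}(o,\pi w)}\,d\mu^+(w^+).
\end{align*}
Up to scalars, the $\nu_u$ are the leafwise measures used in \cite{Sc04}. The family $\nu_u$ is $\Gamma$-equivariant, and the cocycle identity gives
\begin{equation}\label{e:scaling}
g^t_*\nu_u\text{ is a constant multiple of }\nu_{w_t}\qquad(w\in W(u),\ t\in\R).
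\end{equation}
If $F$ is constant, then $\nu_w=\nu_u$ for $w\in W(u)$.

If $m$ is finite, it is ergodic \cite[Chapter 5]{PPS}. It is finite when $M$ is convex cocompact, which means that $\Gamma\backslash\tO$ is compact. When $M$ has finite volume and $m$ is finite, $m$ is mixing by Babillot's theorem \cite{Ba}, since the length spectrum is non-arithmetic \cite{Da}.

The Hamenst\"adt and visual distances are related by
\[d(w,w')=e^{\frac12\beta_{w^+}(o,\pi w)+\frac12\beta_{w'^+}(o,\pi w')}d_o(w^+,w'^+).\]
This formula and compactness give the following.

\begin{lemma}\label{l:compact}
Let $\K\subset T^1X$ be compact and $R\ge1$. There is $C$ such that the following hold for $v\in\K$, $y\in B(v,R)$ and $0<r\le R$.
\begin{enumerate}
\item The image of $B(y,r)$ under $w\mapsto w^+$ lies between the $d_o$-balls about $y^+$ of radii $r/C$ and $Cr$.
\item On $B(y,r)$, the density of $\nu_v$ with respect to $\mu^+$ lies in $[1/C,C]$.
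\end{enumerate}
In particular $\nu_v(B(v,R))\le C$. If $y\in L(v)$, then $\nu_v(B(y,r))$ is bounded below in terms of $\K$, $R$ and $r$.
\end{lemma}

\section{Derivatives of a Difference of Busemann Functions}\label{s:jets}

The group plays no role in this section, and all constants depend only on $X$. Fix $u\in T^1X$ and put
\[\beta_\pm=\beta_{u^\pm}(\cdot,\pi u),\qquad f=\beta_+-\beta_- .\]
Let $\theta$ be the angle between $\nabla\beta_+$ and $\nabla\beta_-$, and let $\tau=\tan(\theta/2)$. We evaluate these functions on vectors through their base points. For $w\in W(u)$, the curve $\pi w_t$ is an integral curve of $\nabla\beta_-$, and $\beta_-(w_t)=t$. If $w\ne u$, then $0<\theta(w_t)<\pi$ for all $t$. Note that
\begin{equation}\label{e:transport}
|\nabla f|=2\sin(\theta/2)\le2\tau,\qquad \frac d{dt}f(w_t)=\cos\theta-1=-\frac12|\nabla f|^2 .
\end{equation}

\begin{lemma}\label{l:angle}
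Let $w\in W(u)\setminus\{u\}$.
\begin{enumerate}
\item We have $-b\le\frac d{dt}\log\tau(w_t)\le-1$.
\item For all $t$, we have $0\le f(w_t)-2\log d(u,w)\le\tau(w_t)^2$.
\item The time $t_w$ at which $\tau(w_t)=1$ satisfies $|t_w+\log d(u,w)|\le1/2$.
\item We have $|\beta_+(w)-\max\{0,2\log d(u,w)\}|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\cos\theta(w_t)$ is $\nabla^2\beta_+(\nabla\beta_-,\nabla\beta_-)$, which lies in $[\sin^2\theta,b\sin^2\theta]$. Since $(\log\tau)'=-(\cos\theta)'/\sin^2\theta$, this proves (1).

The quantity $\dist(\pi u_s,\pi w_t)-s-t$ is nonincreasing in each variable. Its limit along the diagonal therefore equals its iterated limit, so $2\log d(u,w)=\lim_{t\to\infty}f(w_t)$. By \eqref{e:transport} and (1),
\[0\le f(w_t)-2\log d(u,w)\le\int_t^\infty2\tau(w_s)^2\,ds\le\tau(w_t)^2 .\]
This is (2).

The function $\beta_++\beta_-$ is Lipschitz and vanishes along the geodesic of $u$. So $(\beta_++\beta_-)(w_t)\to0$ as $t\to-\infty$. Its derivative in $t$ is $1+\cos\theta\in[0,2\tau^{-2}]$. Using (1) again,
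\begin{equation}\label{e:sum}
0\le\beta_+(w_t)+t\le\tau(w_t)^{-2}.
\end{equation}
At $t=t_w$, the number $f(w_t)=\beta_+(w_t)-t$ thus lies in both $-2t_w+[0,1]$ and $2\log d(u,w)+[0,1]$. This gives (3).

For (4), take $t=0$. Use (2) and (3) if $t_w\le0$, and use \eqref{e:sum} and (3) if $t_w\ge0$.
\end{proof}

Set $k=\lceil b\rceil+3$, and let $f_t$ be the restriction of $f$ to $W(u_t)$. The map $P=g^{-1}:W(u_{t+1})\to W(u_t)$ satisfies $|dP|\le e^{-1}$ and has bounded higher derivatives. By the chain rule, there is $C_0\ge1$ such that for every set $A\subset W(u_{t+1})$ and every smooth $\phi$,
\begin{equation}\label{e:chain}
\|\phi\circ P\|_{k,A}\le e^{-k}\|\phi\|_{k,P(A)}+C_0\|\phi\|_{k-1,P(A)} .
\end{equation}
We fix $r_0=e^{-k}/C_0$ for the rest of the paper.

Let $x\in W(u)$ satisfy $|\log d(u,x)|\le1/2$. We compare the norm of $f_t$ near $x_t$ with its jet at $x_t$:
\[N(t)=\|f_t\|_{k,D(x_t,r_0)},\qquad J(t)=\max_{0\le j<k}|\nabla^jf_t|(x_t).\]
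Suppose that $t\ge4$ and $w_t\in D(x_t,r_0)$. Then $d(x,w)\le2e^{-t}$ by \eqref{e:metrics}, so $|\log d(u,w)|\le1$ and $|t_w|\le3/2$. In particular $\tau(w_t)\le1$, and hence $|\nabla f_t|=\sin\theta\ge\tau$ at $w_t$. Lemma \ref{l:angle}(1) now gives
\begin{equation}\label{e:tau}
e^{-b(t+2)}\le\tau(w_t)\le\min\{N(t),e^{2-t}\}.
\end{equation}
Also $N(t)\le C$, by Lemmas \ref{l:buse} and \ref{l:angle}(2).

\begin{lemma}\label{l:LY}
There is an integer $t_0\ge4$ such that for all $t\ge t_0$,
\[N(t+1)\le3e^{-k}N(t)+C_0J(t).\]
\end{lemma}

\begin{proof}
By \eqref{e:transport}, we have $f_{t+1}=f_t\circ P-E$, where
\[E(w_{t+1})=\frac12\int_t^{t+1}|\nabla f|^2(w_s)\,ds .\]
Let $A=D(x_{t+1},r_0)$, so that $P(A)\subset D(x_t,r_0/e)$.

\medskip\noindent\textbf{Step 1: The linear term.}
Integrating along geodesics from $x_t$ gives $\|f_t\|_{k-1,P(A)}\le J(t)+r_0N(t)$. By \eqref{e:chain} and the choice of $r_0$,
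\[\|f_t\circ P\|_{k,A}\le2e^{-k}N(t)+C_0J(t).\]

\noindent\textbf{Step 2: The quadratic term.}
Let $Z=\{\pi w_s:w_t\in D(x_t,r_0),\ |s-t|\le2\}$. By \eqref{e:transport}, \eqref{e:tau} and Lemma \ref{l:angle}(1),
\[\sup_Z|\nabla f|\le\delta,\qquad\text{where }\delta=2e^{2b}\min\{N(t),e^{2-t}\}.\]
We take $t_0$ large enough that $\delta\le1$.

Let $p=\pi w_s$ with $w_{t+1}\in A$ and $t\le s\le t+1$. The projection of $\{|\beta_--t|\le2\}$ to $W(u_t)$ along $\nabla\beta_-$ multiplies lengths by at most $e^{2b}$. So $Z$ contains the ball of $X$ about $p$ of radius $r_1=e^{-2b}r_0/2$. Apply \eqref{e:interp} on $X$ with $S=df$, $\ell=4k$ and $r=r_1\delta^{1/\ell}$. By Lemma \ref{l:buse},
\[|\nabla^idf|(p)\le C\delta^{1-i/\ell}\le C\delta^{3/4}\qquad(0\le i\le k).\]
Thus $|\nabla f|^2$ and its derivatives up to order $k$ are at most $C\delta^{3/2}$ at $p$. The maps $w_{t+1}\mapsto\pi w_s$ have bounded derivatives, so
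\[\|E\|_{k,A}\le C\delta^{3/2}\le Ce^{-t/2}N(t).\]
This is at most $e^{-k}N(t)$ if $t_0$ is large.
\end{proof}

\begin{definition}
An integer $t\ge t_0$ is \textbf{tame} for $x$ if $J(t)\ge r_0N(t)$.
\end{definition}

\begin{proposition}\label{p:tame}
There are $p_0\in(0,1)$ and $C$ with the following property. If $|\log d(u,x)|\le1/2$ and $T$ is an integer, then at least $p_0T-C$ integers $t<T$ are tame for $x$.
\end{proposition}

\begin{proof}
We may assume $T\ge t_0$. Since $J\le N$, Lemma \ref{l:LY} gives $N(t+1)\le(1+C_0)N(t)$ for all $t\ge t_0$. If $t$ is not tame, it gives
\[N(t+1)\le4e^{-k}N(t)\le e^{-b-1}N(t).\]
Let $q$ be the number of tame integers below $T$. By \eqref{e:tau},
\[e^{-b(T+2)}\le N(T)\le C(1+C_0)^qe^{-(b+1)(T-t_0-q)} .\]
Taking logarithms proves the claim, with $p_0^{-1}=b+1+\log(1+C_0)$.
\end{proof}

\section{Porosity of Spheres}\label{s:porous}

In this section $\Lambda$ is either the limit set or, for Theorem \ref{t:doubling}, all of $\partial X$.

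\subsection{Holes at tame times}

\begin{definition}
Let $0<\sigma\le1$. A vector $v$ with $v^+\in\Lambda$ is \textbf{$\sigma$-diffuse} if every smooth function $\phi$ on $W(v)$ with
\[\|\phi\|_{k,D(v,r_0)}\le1,\qquad\max_{0\le j<k}|\nabla^j\phi|(v)\ge r_0\]
satisfies $|\phi|\ge\sigma$ at some point of $L(v)\cap D(v,r_0/2)$.
\end{definition}

\begin{lemma}\label{l:diffuse}
\begin{enumerate}
\item If $\Lambda=\partial X$, then all vectors are $\sigma$-diffuse, for some $\sigma$ depending only on $X$.
\item If $\Lambda$ is nondegenerate and $\K\subset\tO$ is compact, then all vectors of $\Gamma\K$ are $\sigma$-diffuse, for some $\sigma$ depending on $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le r_0/2$, inequality \eqref{e:interp} with $\ell=k$ gives
\[r_0\le C_k\Big(s^{1-k}\sup_{D(v,s)}|\phi|+s\Big).\]
Choosing $s$ with $C_ks\le r_0/2$ proves (1).

Suppose that (2) fails. Then there are $v_i\to v$ in $\K$, and functions $\phi_i$ as in the definition whose suprema on $L(v_i)\cap D(v_i,r_0/2)$ tend to zero. By Lemma \ref{l:buse}, the horospheres $W(v_i)$ are, near $\pi v$, graphs over a small coordinate neighborhood $U$ of $v$ in $W(v)$, and they converge smoothly to $U$. Regard the $\phi_i$ as functions on $U$. A subsequence converges in $C^{k-1}$ to a function $\phi$ whose $(k-1)$-jet at $v$ is nonzero.

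Each $w\in L(v)\cap U$ is the limit of the points of $L(v_i)$ with forward endpoint $w^+$. Hence $\phi$ vanishes on $L(v)\cap U$. Let $j$ be the least order of a partial derivative of $\phi$ that is nonzero at some point $w$ of this set. Then $1\le j\le k-1$. Some derivative of order $j-1$ is a $C^1$ function that vanishes on $L(v)\cap U$ and has nonzero differential at $w$. So a neighborhood of $w$ in $L(v)$ lies in a $C^1$ hypersurface, a contradiction.
\end{proof}

\begin{lemma}\label{l:hole}
For each $\sigma$ there are $c\in(0,1)$ and $t_1\ge t_0$ with the following property. Let $x\in L(u)$ satisfy $|\log d(u,x)|\le1/2$. Suppose that $t\ge t_1$ is tame for $x$ and that $x_t$ is $\sigma$-diffuse. Then there is $y\in L(u)$ with $d(x,y)\le2e^{-t}$ such that
\[|\log d(u,w)|>ce^{-bt}\qquad\text{for all }w\in B(y,ce^{-t}).\]
\end{lemma}

\begin{proof}
Apply the definition to $f_t/N(t)$. This gives $y\in L(u)$ with $y_t\in D(x_t,r_0/2)$ and $|f_t(y_t)|\ge\sigma N(t)$. By \eqref{e:metrics}, $d(x,y)\le2e^{-t}$.

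Let $s=\min\{\sigma,r_0\}/2$ and $w_t\in D(y_t,s)$. This ball lies in $D(x_t,r_0)$, so $|f_t(w_t)|\ge\sigma N(t)/2$. By Lemma \ref{l:angle}(2) and \eqref{e:tau},
\[|f_t(w_t)-2\log d(u,w)|\le\tau(w_t)^2\le e^{2-t}N(t)\le\sigma N(t)/4,\]
provided that $t_1$ is large. Therefore
\[|\log d(u,w)|\ge\sigma N(t)/8\ge\sigma e^{-b(t+2)}/8 .\]
Since $D(y_t,s)\supset B(y_t,e^{-b}s)$, we may take $c=\min\{e^{-b}s,\sigma e^{-2b}/16\}$.
\end{proof}

\subsection{From holes to measure}

The next lemma is a form of the mean porosity estimate of \cite{KR}. We prove it in the generality that we need.

\begin{lemma}\label{l:porous}
Let $\nu$ be a $D$-doubling measure on a metric space $Y$, let $c\in(0,1)$, and let $E\subset B(u,2)$ be a Borel set. Suppose that for each $x\in E$ there are at least $q$ integers $t\ge0$ for which some $y\in B(x,2e^{-t})$ satisfies $B(y,ce^{-t})\cap E=\emptyset$. Then
\[\nu(E)\le Ce^{-\eta q}\nu(B(u,1)),\]
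where $C,\eta>0$ depend only on $D$ and $c$.
\end{lemma}

\begin{proof}
For each $t\ge0$, choose a maximal $ce^{-t}$-separated subset of
\[\{y:ce^{-t}\le d(y,E)\le2e^{-t}\}.\]
Index all the chosen points as $y_i$, and let $t_i$ be the level of $y_i$. Put
\[Q_i=B(y_i,ce^{-t_i}/3),\qquad Q_i^*=B(y_i,3e^{-t_i}).\]
Every point of $E$ lies in balls $Q_i^*$ of at least $q$ different levels.

The balls $Q_i$ of a given level are disjoint. On $Q_i$, the distance to $E$ lies between $\frac23ce^{-t_i}$ and $3e^{-t_i}$. Hence the whole family $(Q_i)$ has overlap bounded in terms of $c$.

Write $j\prec i$ if $t_j>t_i$ and $Q_j^*$ meets $Q_i^*$. In that case $Q_j\subset B(y_i,7e^{-t_i})$. Also, every $Q_i$ lies in $B(u,5)$. By doubling and bounded overlap, there is $a=a(D,c)\geq1$ with
\[\sum_{j\prec i}\nu(Q_j^*)\le a\,\nu(Q_i^*),\qquad\sum_i\nu(Q_i^*)\le a\,\nu(B(u,1)).\]
For $1\le l\le q$, each point of $E$ lies in $Q^*_{i_l}$ for at least $\binom ql$ chains $i_l\prec\dots\prec i_1$. Thus
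\[\binom ql\nu(E)\le\sum_{i_l\prec\dots\prec i_1}\nu(Q_{i_l}^*)\le a^l\nu(B(u,1)).\]
Multiply by $(2a)^{-l}$, sum over $l$, and add the bound $\nu(E)\le D\nu(B(u,1))$. This gives
\[\Big(1+\frac1{2a}\Big)^q\nu(E)\le(D+1)\,\nu(B(u,1)).\qedhere\]
\end{proof}

\begin{proposition}\label{p:annular}
Let $u^+\in\Lambda$, and suppose that $x_t$ is $\sigma$-diffuse for all $x\in L(u)$ and $t\in\R$. Then every $D$-doubling measure $\nu$ on $L(u)$ satisfies \eqref{e:annular}, with constants depending only on $X$, $\sigma$ and $D$.
\end{proposition}

\begin{proof}
Applying $g^{-\log r}$, we may assume that $r=1$. Let
\[E=\{x\in L(u):|\log d(u,x)|\le\eps\},\qquad T=\lfloor b^{-1}\log(c/\eps)\rfloor,\]
where $c$ comes from Lemma \ref{l:hole}. By Proposition \ref{p:tame}, each $x\in E$ has at least $p_0T-C$ tame times in $[t_1,T)$. At these times $ce^{-bt}\ge\eps$, so the ball given by Lemma \ref{l:hole} misses $E$. Lemma \ref{l:porous}, applied in $Y=L(u)$, gives $\nu(E)\le C\eps^{\eta p_0/b}\nu(B(u,1))$.
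\end{proof}

\begin{proof}[Proof of Theorem \ref{t:doubling}]
Combine Proposition \ref{p:annular} with Lemma \ref{l:diffuse}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:annular}]
We have $\tO=\Gamma\K$ with $\K$ compact, so all vectors of $\tO$ are $\sigma$-diffuse by Lemma \ref{l:diffuse}. Let $u\in\tO$, $w\in L(u)$ and $r>0$, and put $v=g^{-\log r}w\in\tO$. By \eqref{e:scaling},
\[\frac{\nu_u(B(w,2r))}{\nu_u(B(w,r))}=\frac{\nu_v(B(v,2))}{\nu_v(B(v,1))}.\]
This ratio is bounded, by Lemma \ref{l:compact}. So the measures $\nu_u$ are uniformly doubling, and Proposition \ref{p:annular} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:null}]
By \eqref{e:scaling}, it suffices to treat $S=\{x\in L(u):d(u,x)=1\}$. Choose $\psi\in C_c(T^1M)$ with $0\le\psi\le1$ and $m(\psi)>1-p_0/2$. The forward ergodic averages of $\psi$ converge to $m(\psi)$ for $m$-almost every vector. This property depends only on the forward endpoint, so it holds for $\nu_u$-almost every $x$.

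Let $\K\subset\tO$ be a compact set such that $\Gamma\K$ contains every vector of $\tO$ whose orbit enters $\supp\psi$ within time one. For almost every $x\in S$, the integers $t$ with $x_t\in\Gamma\K$ have lower density greater than $1-p_0/2$. By Proposition \ref{p:tame}, infinitely many of them are tame for $x$.

Let $t$ be a large such integer, and put $Q=B(x,3e^{-t})$. By Lemmas \ref{l:diffuse}(2) and \ref{l:hole}, the set $Q\setminus S$ contains a ball $B(y,ce^{-t})$ with $y\in L(u)$. By \eqref{e:scaling} and Lemma \ref{l:compact},
\[\nu_u(5Q)\le C\nu_u(Q\setminus S),\]
where $C$ depends only on $\K$, and $5Q=B(x,15e^{-t})$.

Let $U\supset S$ be open. The $5r$-covering lemma gives disjoint balls $Q_i\subset U$ of this kind such that the $5Q_i$ cover almost all of $S$. Hence $\nu_u(S)\le C\nu_u(U\setminus S)$. By outer regularity, $\nu_u(S)=0$.
\end{proof}

\section{Proof of Theorem \ref{t:effective}}\label{s:effective}

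We first treat translates of Lipschitz densities, using the thickening argument of Margulis \cite{Ma}. Assume that $m$ is finite, and fix a compact set $\K\subset\tO$. For $u\in\K$ and $\lambda\ge1$, let $\mathcal F(u,\lambda)$ be the set of functions $\chi:W(u)\to[0,1]$ that are $\lambda$-Lipschitz for $d$ and supported in $B(u,2)$. Put
\[\Delta_t(u,\chi,\psi)=\int\chi\cdot\psi\circ g^t\,d\nu_u-\nu_u(\chi)m(\psi).\]

\begin{proposition}\label{p:translates}
Let $\psi$ be bounded and $\gamma$-H\"older.
\begin{enumerate}
\item If $m$ is mixing, then for each $\lambda$ we have $\Delta_t(u,\chi,\psi)\to0$ as $t\to\infty$, uniformly in $u\in\K$ and $\chi\in\mathcal F(u,\lambda)$.
\item Under Assumption \ref{a:mix}, there are $C,\kappa>0$ depending on $\K$ and $\gamma$ such that $|\Delta_t(u,\chi,\psi)|\le C\lambda\|\psi\|_\gamma e^{-\kappa t}$ for all such $u,\chi$ and all $t\geq 0$.
\end{enumerate}
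\end{proposition}

\begin{proof}
\textbf{Step 1: Thickening.}
For $v\in T^1X$ with $v^+\ne u^-$, let $w\in W(u)$ be the vector with $w^+=v^+$. Let $s=\beta_{v^+}(\pi w,\pi v)$, so that $g^{-s}v$ lies on the strong stable leaf of $w$. In the coordinates $(v^-,w,s)$,
\[d\widetilde m=\omega(v)\,d\mu^-(v^-)\,d\nu_u(w)\,ds,\]
where
\[\log\omega(v)=C^-_{v^-}(o,\pi v)+C^+_{v^+}(\pi w,\pi v)-C^-_{u^-}(\pi u,\pi w).\]

Choose $r>0$, depending only on $\K$, such that $d_o(w^+,u^-)\ge2r$ for all $w\in B(u,2)$. Since $u^-\in\supp\mu^-$, there is a function $\vartheta\ge0$ on $\partial X$ with $\mu^-(\vartheta)=1$, supported within distance $r$ of $u^-$, whose Lipschitz norm is bounded in terms of $\K$. Let $\zeta(s)=\max\{0,1-|s|\}$. For $0<\eps\le1$, define
\[\widetilde\Phi(v)=\chi(w)\,\vartheta(v^-)\,\eps^{-1}\zeta(s/\eps)\,\omega(v)^{-1},\]
and extend it by zero.

The support of $\widetilde\Phi$ lies in a compact set depending only on $\K$, and $v^+$ stays away from $u^-$ on this support. The endpoint maps and the cocycles are H\"older on compact sets. So the function $\Phi$ on $T^1M$ obtained by summing $\widetilde\Phi$ over $\Gamma$ satisfies
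\[\|\Phi\|_{\gamma_0}\le C\lambda\eps^{-2}\]
for some $\gamma_0\in(0,\gamma]$. Moreover $m(\Phi)=\nu_u(\chi)$.

\medskip\noindent\textbf{Step 2: Mixing.}
On the support of $\widetilde\Phi$, the distance between $g^tv$ and $g^tw$ is at most $C(\eps+e^{-t})$. Integrating first in $v^-$ and $s$, we get
\[\Big|m(\Phi\cdot\psi\circ g^t)-\int\chi\cdot\psi\circ g^t\,d\nu_u\Big|\le C\|\psi\|_\gamma(\eps^\gamma+e^{-\gamma t}).\]
Consequently
\[|\Delta_t(u,\chi,\psi)|\le C\|\psi\|_\gamma(\eps^\gamma+e^{-\gamma t})+|m(\Phi\cdot\psi\circ g^t)-m(\Phi)m(\psi)| .\]

For fixed $\eps$ and $\lambda$, the functions $\Phi$ form a precompact subset of $L^2(m)$, so mixing is uniform over them. Letting $t\to\infty$ and then $\eps\to0$ proves (1).

Under Assumption \ref{a:mix} with exponent $\gamma_0$, the last term is at most $C\lambda\eps^{-2}e^{-\kappa_0t}\|\psi\|_\gamma$ for some $\kappa_0>0$. Taking $\eps=e^{-\kappa_0t/3}$ proves (2).
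\end{proof}

\begin{proof}[Proof of Theorem \ref{t:effective}]
Write $\tO=\Gamma\K$ with $\K$ compact. Let $t=\log R$ and $v=g^{-t}u$. By equivariance, we may assume that $v\in\K$. By \eqref{e:scaling}, $A_{u,R}(\psi)=A_{v,1}(\psi\circ g^t)$. For $0<\eps\le1/4$, let
\[\chi(w)=\min\big\{1,\ \eps^{-1}\max\{0,1-d(v,w)\}\big\}.\]
Then $\chi\in\mathcal F(v,1/\eps)$, and $\chi$ lies between the indicator functions of $B(v,1-\eps)$ and $B(v,1)$. Theorem \ref{t:annular} gives
\[0\le\nu_v(B(v,1))-\nu_v(\chi)\le C\eps^\alpha\nu_v(B(v,1)).\]
Since $\nu_v(B(v,1))$ is bounded below, Proposition \ref{p:translates}(2) yields
\[|A_{u,R}(\psi)-m(\psi)|\le C\|\psi\|_\gamma(\eps^\alpha+\eps^{-1}R^{-\kappa}).\]
Take $\eps=R^{-\kappa/2}/4$.
\end{proof}

\section{Proof of Theorem \ref{t:cusp}}\label{s:cusp}

We assume the hypotheses of Theorem \ref{t:cusp}, so $\Lambda=\partial X$. There is a $\Gamma$-invariant, locally finite family of disjoint closed horoballs, centered at the parabolic points, whose complement is relatively compact modulo $\Gamma$; see \cite{Bo}. The \emph{depth} of a vector is the distance from its base point to this complement. For each $h$, the vectors of depth at most $h$ form a compact set modulo $\Gamma$.

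Call a vector \emph{thick} if its base point lies in none of the horoballs. If $u^-$ is not parabolic, then $g^{-T}u$ is thick for arbitrarily large $T$. Otherwise the backward ray would eventually stay in one horoball and converge to its center.

\begin{lemma}\label{l:cuspdoubling}
There is $D$ such that $\nu_u$ is $D$-doubling whenever $u^-$ is not parabolic.
\end{lemma}

\begin{proof}
Given a ball $B(w,2r)\subset W(u)$, choose $T$ such that $v=g^{-T}u$ is thick and $g^{-T}B(w,2r)\subset B(v,1)$. Move $v$ into a fixed compact set by an element of $\Gamma$. The claim follows from \eqref{e:scaling}, Lemma \ref{l:compact} and the doubling property of the Patterson measure.
\end{proof}

Under condition $(*)$, nondivergence of the averages is due to Schapira \cite{ScAIF}. In finite volume it follows from doubling alone, as we now show.

\begin{lemma}\label{l:nondiv}
There are $C,\eta>0$ with the following property. If $v$ is thick and $v^-$ is not parabolic, then for all $R>0$ and $h\ge5$,
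\[\nu_v\{w\in B(v,R):w\text{ has depth at least }h\}\le Ce^{-\eta h}\nu_v(B(v,R)).\]
\end{lemma}

\begin{proof}
The leaf $W(v)$ is connected and unbounded. So each set $B(z,r)\setminus B(z,r/2)$ contains a ball of radius $r/5$, and by doubling it carries a fixed fraction of the mass of $B(z,r)$. Iterating, we find $\eta>0$ such that
\begin{equation}\label{e:reverse}
\nu_v(B(z,\lambda r))\le C\lambda^{2\eta}\nu_v(B(z,r))\qquad(0<\lambda\le1).
\end{equation}

Let $O$ be a horoball of the family that contains a point of $B(v,R)$ of depth at least $h$. Let $z\in W(v)$ be the vector pointing to the center of $O$. Write $O=\{\beta_{z^+}(\cdot,\pi z)\le l\}$, and put
\[r=e^{(l-2)/2},\qquad\lambda=e^{(3-h)/2}\le1/2 .\]
Apply Lemma \ref{l:angle}(4) with $z$ in place of $u$. It shows that $l\ge h-1$, that $B(z,r)$ lies in $O$, and that the points of $W(v)\cap O$ of depth at least $h$ lie in $B(z,\lambda r)$.

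The balls $B(z,r)$ for different $O$ are therefore disjoint, and none contains $v$. Thus $r<d(v,z)\le R+r/2$, which implies $B(z,r)\subset B(v,4R)$. Sum \eqref{e:reverse} over these balls and use doubling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cusp}]
The averages are probability measures, so we may assume that $\psi$ is Lipschitz. Fix $h\ge7$, and fix $T>0$ such that $v=g^{-T}u$ is thick. Put $R'=Re^{-T}$, $B=B(v,R')$ and $\nu=\nu_v$. Then $A_{u,R}(\psi)=A_{v,R'}(\psi\circ g^T)$.

\medskip\noindent\textbf{Step 1: A partition of unity.}
Let $(w_i)$ be a maximal $1$-separated subset of $W(v)$. Normalize the functions $\max\{0,2-d(w_i,\cdot)\}$ so that their sum is $1$, and call the results $\chi_i$. By Lemma \ref{l:cuspdoubling}, their supports have bounded overlap. So $\chi_i\in\mathcal F(w_i,\lambda)$, with $\lambda$ depending only on $D$.

Let $I$ be the set of $i$ such that $w_i\in B(v,R'-2)$ and $w_i$ has depth at most $h$. Put $\chi=\sum_{i\in I}\chi_i$. Then $\chi\le\mathbf 1_B$. By \eqref{e:metrics}, $\chi=1$ at every point of $B(v,R'-4)$ of depth at most $h-2$. For large $R'$, Theorem \ref{t:doubling} and Lemma \ref{l:nondiv} give
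\begin{equation}\label{e:loss}
0\le\nu(B)-\nu(\chi)\le C\big((R')^{-\alpha}+e^{-\eta h}\big)\nu(B).
\end{equation}

\noindent\textbf{Step 2: Summing the translates.}
The balls $B(w_i,1/3)$ with $i\in I$ are disjoint subsets of $B$. Since $\nu_{w_i}=\nu$, Lemma \ref{l:compact} bounds their measures below in terms of $h$. So $\#I\le C_h\nu(B)$.

By Proposition \ref{p:translates}(1), we have $|\Delta_T(w_i,\chi_i,\psi)|\le\epsilon_h(T)$ for $i\in I$, where $\epsilon_h(T)$ does not depend on $R$ and tends to zero as $T\to\infty$. Summing over $I$ and using \eqref{e:loss},
\[\limsup_{R\to\infty}|A_{u,R}(\psi)-m(\psi)|\le C_h\,\epsilon_h(T)+C\|\psi\|_\infty e^{-\eta h}.\]
Let $T\to\infty$ through times at which $g^{-T}u$ is thick, and then let $h\to\infty$.
\end{proof}

\end{document}
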